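\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\SU}{\mathrm{UX}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\PMlt}{\mathrm{PMlt}}
\newcommand{\Id}{\mathrm{Id}}

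\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Sabinin algebras of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite-dimensional Sabinin algebras satisfy the Ado theorem. A necessary condition is to be of finite type, that is, to have a finite-dimensional multiplication Lie algebra. We show that a Sabinin algebra of finite type (1) embeds into a finite-dimensional algebra if and only if a certain homogeneous space is quasi-affine, (2) always has a central extension that embeds, (3) over the complex numbers, is tangent to a global analytic loop if and only if it has left and right Haar forms. As consequences we obtain a criterion for a variety to satisfy the Ado theorem, and the Ado theorem for automorphic loops.
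\end{abstract}

\maketitle

\section{Introduction}

Two theorems make a finite-dimensional Lie algebra a concrete object: by the Ado theorem it consists of matrices, and by Lie's third theorem it is tangent to a Lie group. Both statements make sense for Sabinin algebras, the tangent algebras of local loops, and both are false in that generality. Let us call a Sabinin algebra \emph{linear} if it embeds into a finite-dimensional, not necessarily associative, algebra, and \emph{integrable} if it is tangent to a globally defined analytic loop.

The known positive results concern particular classes. Malcev algebras are integrable by Kerdman \cite{Kerd} and linear by P\'erez-Izquierdo and Shestakov \cite{PS}. Mostovoy, P\'erez-Izquierdo and Shestakov \cite{MPS} proved both properties for nilpotent Sabinin algebras. On the negative side, linearity fails for Lie triple systems \cite{MP2}. Linear formal loops in general, together with examples of non-linear ones, are discussed in \cite[Section~6]{MP3}, and the survey \cite{Survey} asks for criteria for a variety to satisfy the Ado theorem.

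Our purpose is to remove the nilpotency hypothesis from the Ado theorem of \cite{MPS} and put a necessary and sufficient condition in its place. The condition is stated in terms of the Lie algebra $\g$ of the group generated by the left and right translations, and the Lie algebra $\h$ of the stabilizer of the unit. We say that a Sabinin algebra is of \emph{finite type} if $\g$ is finite-dimensional. By Theorem~\ref{thm:ado}, a Sabinin algebra is linear if and only if it is of finite type and the pair $([\g,\g],\h\cap[\g,\g])$ comes from a quasi-affine homogeneous space. For varieties the answer is simpler: apart from infinite type, the only obstructions are the simple Sabinin algebras whose homogeneous space is a flag variety (Corollary~\ref{cor:var}).

One would like finite type alone to suffice. It does not, even for varieties, as we show in the last section. However, it does suffice up to the centre: the Sabinin algebras of finite type are precisely the central quotients of the linear ones (Theorem~\ref{thm:central}). The main point of the proof is a property of the commutators of left and right translations, which we deduce from Rosenlicht's description of the invertible functions on a product of varieties. The same property gives the Ado theorem for automorphic loops (Theorem~\ref{thm:aut}).

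These embeddings also settle the integration problem for all Sabinin algebras of finite type (Theorem~\ref{thm:int}). Over $\CC$ such an algebra is integrable if and only if its formal loop has a left invariant and a right invariant volume form. Over $\R$ this condition is sufficient, and the exact condition is the absence of zero divisors in a certain orbit. In finite type, either of the two invariant forms already implies linearity (Theorem~\ref{thm:haar}). Nilpotent and Malcev algebras are of finite type and have both forms, so the four results quoted above become special cases. In the nilpotent case the constructions of \cite{MPS} are more explicit than ours; what we generalize is the existence of the embedding, and the existence and uniqueness of the loop.

Studying a loop through its multiplication group is an old idea. The role of the commutators of left and right translations was brought out by Niemenmaa and Kepka \cite{NK}, and topological loops whose multiplication group is a Lie group are studied in \cite{NS, Fig}. A finite relative of Theorem~\ref{thm:central} is the connection, due to G.~P.~Nagy \cite{Nagy}, between semifields and loops whose multiplication group is projective linear. Our criterion for linearity rests on the theory of observable subgroups \cite{BHM}.

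\subsection*{Notation and conventions}

The field $\kk$ has characteristic zero. Sabinin algebras, other than the free ones, are finite-dimensional. We write $\SU(A)$ for an algebra $A$ with the Shestakov-Umirbaev operations \cite{SU}; thus $\s$ is linear if it is isomorphic to a subalgebra of $\SU(A)$ with $\dim A<\infty$. The form of these operations will not matter, since we only use the following facts from \cite{PI, MP3}. The universal enveloping algebra $U=U(\s)$ is a unital bialgebra whose space of primitive elements is $\s$, and it is isomorphic to $\Sym(\s)$ as a coalgebra. For unital $A$, each homomorphism $\s\to\SU(A)$ extends uniquely to a homomorphism of unital algebras $U\to A$. The categories of Sabinin algebras, of irreducible cocommutative bialgebras and of formal loops are equivalent, $U$ being the bialgebra of distributions on the formal loop $F$ of $\s$. The tangent algebra of an analytic loop is the Sabinin algebra of its formal loop.

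It is convenient to work with the points of $F$. Let $C$ be a finite-dimensional commutative associative local algebra with maximal ideal $\m$ and residue field $\kk$. A \emph{point} over $C$ is a group-like element of $C\otimes U$. The points over $C$ form a loop $F(C)$. An identification of $U$ with $\Sym(\s)$ identifies $F(C)$ with $\m\otimes\s$, and the product is then given by the power series of $F$. Every point is a specialization of the \emph{generic point}, whose coordinates are independent variables, truncated in a sufficiently high degree.

The \emph{coefficients} of an element of $C\otimes M$ are its images in $M$ under the linear functionals on $C$. The coefficients of points span $U$, so multilinear identities in $U$ can be checked on points. A linear map from $U$ to a finite-dimensional space is the same thing as a power series in the coordinates of a point. By the formal implicit function theorem, a surjection of Sabinin algebras is surjective on points.

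The operators of left and right multiplication by $z$ in any algebra or loop are $L_z$ and $R_z$. The associative enveloping algebra of a Lie algebra $\g$ is denoted by $\UU(\g)$. For standard facts on algebraic groups we refer to \cite{Borel, Hum}.

\section{The multiplication Lie algebra}

For a point $x$, the operators $L_x$ and $R_x$ are coalgebra automorphisms of $C\otimes U$ congruent to the identity modulo $\m$. Their logarithms are finite sums, whose coefficients are coderivations of $U$, that is, formal vector fields. The \emph{multiplication Lie algebra} $\g=\g(\s)$ is the Lie algebra generated by all these coefficients. Set
$$\h=\h(\s)=\{f\in\g\mid f(1)=0\}.$$
We say that $\s$ is of \emph{finite type} if $\dim\g<\infty$.

The group $\exp(\m\otimes\g)$ contains $L_x$ and $R_x$ for all $x\in F(C)$, and the stabilizer of $1$ in it is $\exp(\m\otimes\h)$. In particular, this stabilizer contains the inner mappings
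$$\ell(x,y)=L_{xy}^{-1}L_xL_y,\quad r(x,y)=R_{xy}^{-1}R_yR_x,\quad \tau(x)=L_x^{-1}R_x,\quad c(x,y)=L_x^{-1}R_y^{-1}L_xR_y.$$
Taking $x=1+\varepsilon a$ with $\varepsilon^2=0$ we see that $L_a,R_a\in\g$ for $a\in\s$. A coderivation sends $1$ to a primitive element, so $\g=L_\s\oplus\h$, and $f\mapsto f(1)$ identifies the $\h$-modules $\g/\h$ and $\s$.

\begin{remark}
The Lie algebra $\g$ coincides with $\PMlt(\s)$ of \cite{MPS}. The latter is defined, for a generating set $Y$ of $\s$, as the image in $\End(U)$ of the Lie algebra $\PMlt\{Y\}$ of primitive elements in the Hopf algebra $\Mlt\{Y\}$ of multiplications of the free algebra $\kk\{Y\}$. For a point $x$ of $\kk\{Y\}$ the elements $L_x$ and $R_x$ are group-like, so the coefficients of their logarithms are primitive. These coefficients generate $\Mlt\{Y\}$ as an associative algebra. By the Milnor-Moore and Poincar\'e-Birkhoff-Witt theorems they generate $\PMlt\{Y\}$ as a Lie algebra.
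\end{remark}

\begin{lemma}\label{lem:basic}
For any Sabinin algebra $\s$ the following holds.
\begin{enumerate}
\item The ideals of $U$ are precisely its $\g$-submodules.
\item Evaluation at $1$ is an isomorphism $\UU(\g)/\UU(\g)\h\to U$ of $\g$-modules and of coalgebras. No non-zero ideal of $\g$ lies in $\h$.
\item A surjection $\s\to\ft$ induces a surjection $\g\to\g(\ft)$. The preimages of $\h(\ft)$ obtained in this way are all the subalgebras $\fq$ with $\h\subseteq\fq\subseteq\g$, and $\g(\ft)$ is the quotient of $\g$ by the largest ideal contained in $\fq$.
\item Let $a\mapsto M_a$ be a linear map of $\s$ onto a complement of $\h$ in $\g$. If $f\in\g$ satisfies $[M_{a_1},[\ldots[M_{a_n},f]]](1)=0$ for all $n\geq0$ and $a_i\in\s$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unital associative algebra generated by $\g$ is also generated by the coefficients of the $L_x$ and $R_x$, that is, by the $L_u$ and $R_u$ with $u\in U$. This gives (1) and shows that $1$ generates the $\g$-module $U$. Hence an ideal of $\g$ that kills $1$ kills $U$. The map in (2) is a surjective map of irreducible coalgebras. The primitive elements of its source form $\g/\h$; the map is injective on them, and therefore it is injective.

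The kernel of $U\to U(\ft)$ is a $\g$-submodule, and the image of $\g$ in $\End(U(\ft))$ is $\g(\ft)$ since points can be lifted. Conversely, given $\fq$, the kernel of $U\to\UU(\g)/\UU(\g)\fq$ is a coideal and, by (1), an ideal. The quotient is an irreducible bialgebra, so it is $U(\ft)$ for a quotient $\ft=\g/\fq$ of $\s$. The annihilator of its unit in $\g$ is $\fq$, and the last assertion of (3) follows from (2).

Finally, by (2) the elements $M_{a_1}\cdots M_{a_n}(1)$ span $U$. Moving $f$ to the right through the $M_{a_i}$ we obtain (4).
\end{proof}

\begin{lemma}\label{lem:lin}
A Sabinin algebra $\s$ is linear if and only if $\h$ is the annihilator of a vector in a finite-dimensional $\g$-module. Such a module is faithful; in particular, linear Sabinin algebras are of finite type.
\end{lemma}

\begin{proof}
Since a unit can be adjoined to any algebra, $\s$ is linear if and only if $U$ has an ideal $I$ of finite codimension with $I\cap\s=0$ (compare \cite[Section~6]{MP3}). In this case $\h$ is the annihilator of $1\in U/I$. Conversely, if $\h$ is the annihilator of $v\in V$, then by Lemma~\ref{lem:basic} there is a module map $U\to V$ sending $1$ to $v$, and its kernel is an ideal of the required kind. The kernel of the action of $\g$ on $V$ is an ideal contained in $\h$, so it is zero.
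\end{proof}

\begin{lemma}\label{lem:field}
Let $K$ be a field extension of $\kk$. Then $\g(K\otimes\s)=K\otimes\g$, and $K\otimes\s$ is linear if and only if $\s$ is.
\end{lemma}

\begin{proof}
The first claim holds since the generic point is defined over $\kk$. If $\s$ is linear, so is $K\otimes\s$. Assume that $K\otimes\s$ is linear; then $\dim\g<\infty$. A module of a given dimension with a vector whose annihilator is $\h$ is a solution of finitely many polynomial equations over $\kk$ at which some minor does not vanish. By the Nullstellensatz, a solution exists over a finite extension of $\kk$. Now restrict the scalars to $\kk$ and apply Lemma~\ref{lem:lin}.
\end{proof}

\section{The Ado theorem for arbitrary Sabinin algebras}

In view of Lemma~\ref{lem:field}, nothing is lost by assuming in this section that $\kk$ is algebraically closed.

\subsection{The criterion}
A closed subgroup $H$ of a linear algebraic group $G$ is \emph{observable} if it satisfies the following conditions, which are equivalent by \cite{BHM}:
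\begin{itemize}
\item $G/H$ is quasi-affine;
\item $H$ is the stabilizer of a vector in a finite-dimensional rational $G$-module;
\item each finite-dimensional rational $H$-module embeds into the restriction of such a $G$-module.
\end{itemize}
The last condition shows that observability is transitive. By Chevalley's theorem every closed subgroup is the stabilizer of a line, so a subgroup without non-trivial characters is observable.

Let $\g$ be finite-dimensional, with radical $\fr$ and a Levi subalgebra $\fl$. Then $\g'=[\g,\g]$ is the semidirect sum of $\fl$ and $\fn=\fr\cap\g'$, and $\fn$ acts by nilpotent operators on every finite-dimensional $\g$-module. Let $G'=S\ltimes N$ be the algebraic group with Lie algebra $\g'$, where $S$ is simply connected semisimple and $N$ is unipotent. Every finite-dimensional $\g$-module is a rational $G'$-module.

\begin{theorem}\label{thm:ado}
A Sabinin algebra is linear if and only if it is of finite type and $\h\cap\g'$ is the Lie algebra of an observable subgroup of $G'$.
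\end{theorem}

We need a lemma, which is valid over any $\kk$.

\begin{lemma}\label{lem:graph}
Let $\h_1$ be the annihilator of a vector $v$ in a finite-dimensional $\g$-module $V$, and assume that $[\h,\h]\subseteq\h_1\subseteq\h$. Let $\pi\colon\h\to\fb=\h/\h_1$ be the projection and $V_1\subseteq V$ the $\fb$-module of all vectors killed by $\h_1$. Let $\g\oplus\fb$ act on $E=\Hom(V_1,V)$ by $(f,\beta)\varphi=f\varphi-\varphi\beta$. Then
\begin{enumerate}
\item the annihilator of the inclusion $\iota\in E$ is the graph of $\pi$;
\item if $\h\cap\g'\subseteq\h_1$, the Sabinin algebra $\s$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph clearly kills $\iota$. If $(f,\beta)\iota=0$, choose $f_1\in\h$ with $\pi(f_1)=\beta$. Then $f-f_1$ kills $v\in V_1$, so it lies in $\h_1$. This proves (1). Under the assumption of (2), $\pi$ extends to a linear map $\bar\pi\colon\g\to\fb$ that vanishes on $\g'$. Let $\g$ act on $E$ through the homomorphism $f\mapsto(f,\bar\pi(f))$. The annihilator of $\iota$ is then $\h$, and Lemma~\ref{lem:lin} applies.
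\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ado}]
If $\s$ is linear, take a vector $v$ as in Lemma~\ref{lem:lin}. Its stabilizer in $G'$ is observable and has Lie algebra $\h\cap\g'$.

Conversely, let $H'\subseteq G'$ be observable with Lie algebra $\h\cap\g'$. Let $W$ be the sum of a faithful finite-dimensional $\g$-module, given by the classical Ado theorem, and a faithful $S$-module on which $\g$ acts through $\g/\fr$. The kernel of $G'\to\GL(W)$ is a finite subgroup of $N$, hence trivial. Thus $G'$ is a closed subgroup of $\GL(W)$, and it is observable since it has no non-trivial characters. By transitivity, $H'$ is the stabilizer of a vector in a rational $\GL(W)$-module. The annihilator of this vector in $\g\subseteq\gl(W)$ is $\h\cap\g'$, and we conclude by Lemma~\ref{lem:graph}.
\end{proof}

\begin{corollary}\label{cor:solv}
Let $\s$ be of finite type. If the image of $\h$ in $\g/\fr$ is semisimple or zero, then $\s$ is linear. In particular, this is so when $\g$ is solvable.
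\end{corollary}

\begin{proof}
The image of $\h\cap\g'$ is an ideal in the image of $\h$, so the radical of $\h\cap\g'$ lies in $\fn$. Hence $\h\cap\g'$ is the Lie algebra of a connected algebraic subgroup of $G'$ whose radical is unipotent. Such a group has no non-trivial characters.
\end{proof}

\subsection{Varieties}
Let us say that $\s$ is of \emph{flag type} if $\g$ is a finite-dimensional simple Lie algebra and $\h$ is a maximal proper parabolic subalgebra. By Lemma~\ref{lem:basic}(3) such Sabinin algebras are simple. An example is given in Section~\ref{sec:comments}.

\begin{theorem}\label{thm:flag}
A Sabinin algebra of flag type is not linear. Each non-linear Sabinin algebra of finite type has a quotient of flag type.
\end{theorem}

\begin{proof}
In a finite-dimensional module over a simple Lie algebra, a vector killed by a Borel subalgebra is invariant. This gives the first claim.

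Let $\s$ be non-linear of finite type and let $\bar\h$ be the image of $\h$ in $\g/\fr$. Denote by $M$ the smallest algebraic subgroup of $S$ whose Lie algebra contains $\bar\h$. It is connected, and its Lie algebra has the same derived algebra as $\bar\h$. By Corollary~\ref{cor:solv}, the radical of $M$ is non-trivial. If the unipotent radical of $M$ is non-trivial, $M$ lies in a proper parabolic subgroup by the Borel-Tits theorem \cite[\S30.3]{Hum}. Otherwise $M$ centralizes a non-trivial torus, and the centralizer of this torus is a Levi factor of a proper parabolic subgroup.

In both cases $\bar\h$ lies in a maximal proper parabolic subalgebra of $\g/\fr$, and the latter contains all the simple factors but one. Apply Lemma~\ref{lem:basic}(3) to its preimage in $\g$.
\end{proof}

\begin{corollary}\label{cor:var}
All the finite-dimensional members of a variety of Sabinin algebras are linear if and only if all of them are of finite type and none is of flag type.
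\end{corollary}

The same holds for any class closed under quotients, and hence for varieties of formal loops.

\section{The Ado theorem up to a central extension}\label{sec:central}

The field $\kk$ is again arbitrary. A surjection $\tilde\s\to\s$ is a \emph{central extension} if the kernel of the corresponding homomorphism of formal loops commutes and associates with all points.

\begin{theorem}\label{thm:central}
For a Sabinin algebra $\s$ the following are equivalent:
\begin{enumerate}
\item $\s$ is of finite type;
\item $\s$ has a linear central extension;
\item $\s$ is a quotient of a linear Sabinin algebra.
\end{enumerate}
\end{theorem}

Clearly, (2) implies (3), and (3) implies (1) by Lemmas~\ref{lem:basic} and~\ref{lem:lin}. In the next two subsections we assume (1) and construct the extension.

\subsection{Commutators of left and right translations}
Fix a faithful finite-dimensional $\g$-module $W$, and let $\bar\kk$ be the algebraic closure of $\kk$. Choose a composition series $0=W_0\subset W_1\subset\ldots\subset W_n=\bar\kk\otimes W$ for the action of $\bar\kk\otimes\h$, and let $\chi_i$ be the trace on $W_i/W_{i-1}$. The Galois group permutes the $\chi_i$, so their common kernel is $\bar\kk\otimes\h_0$ for an ideal $\h_0\supseteq[\h,\h]$ of $\h$. Write
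$$\chi\colon\h\to\fa=\h/\h_0$$
for the projection. For $g\in\exp(\m\otimes\h)$ we set $\chi(g)=\chi(\log g)$; this is a homomorphism to $\m\otimes\fa$.

\begin{lemma}\label{lem:h0}
The subalgebra $\h_0$ is the annihilator of a vector in a finite-dimensional $\g$-module $V$. One can choose $V$ so that, over $\bar\kk$, the weights of $\fa$ on the space $V_0$ of vectors killed by $\h_0$ span the dual of $\fa$.
\end{lemma}

\begin{proof}
Assume first that $\kk=\bar\kk$. An element of the radical of $\h$ acts by a scalar on each composition factor, so it lies in $\h_0$ if and only if it is nilpotent on $W$. Hence $\h_0$ is the sum of a Levi subalgebra of $\h$ and an ideal of nilpotent operators. It is therefore the Lie algebra of a connected algebraic subgroup of $\GL(W)$ without non-trivial characters, and this subgroup is the stabilizer of a vector. For a general $\kk$, the resulting $\g$-module and vector are defined over a finite extension, and we restrict the scalars.

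For the second claim, add the exterior algebra of $W$ to $V$. The top exterior power of $W_i$ is a line of weight $\chi_1+\ldots+\chi_i$.
\end{proof}

Together with Lemma~\ref{lem:graph} this shows that
\begin{equation}\label{eq:suff}
\text{if } \h\cap\g'\subseteq\h_0, \text{ then } \s \text{ is linear.}
\end{equation}

\begin{proposition}\label{prop:key}
For all points $x$ and $y$ we have $\chi(c(x,y))=0$.
\end{proposition}

\begin{proof}
We may assume that $\kk=\bar\kk$. We use the theorem of Rosenlicht \cite{Ros} (see also \cite[\S1]{KKV}): an invertible regular function on a product $Z_1\times Z_2$ of irreducible varieties has the form $f_1(z_1)f_2(z_2)$.

Let $P\subseteq\GL(W)$ be the stabilizer of the flag $(W_i)$ and let $\psi_i\colon P\to\kk^\times$ be the determinant on $W_i/W_{i-1}$. The group $\exp(\m\otimes\g)$ acts on $C\otimes W$. Its subgroup $\exp(\m\otimes\h)$ acts through $P(C)$, and $\psi_i(\exp f)=\exp\chi_i(f)$ for $f\in\m\otimes\h$.

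The left and right translations by the generic point, with coordinates $t=(t_1,\ldots,t_d)$, give two matrices $L(t)$ and $R(t)$ over $\kk[[t]]$ with $L(0)=R(0)=1$. Let $Z_1$ and $Z_2$ be the closed subvarieties of $\GL(W)$ defined by the kernels of the two evaluation maps $\kk[\GL(W)]\to\kk[[t]]$. They contain $1$, and they are irreducible since $\kk[[t]]$ is a domain. The composition
$$\kk[Z_1]\otimes\kk[Z_2]\to\kk[[t]]\otimes\kk[[t']]\to\kk[[t,t']]$$
is injective. In other words, a regular function that vanishes at $(L(t),R(t'))$ vanishes on $Z_1\times Z_2$.

The commutator of $L(t)$ and $R(t')$ satisfies the equations of $P$, since all its truncations come from $\exp(\m\otimes\h)$. Therefore $\kappa(z_1,z_2)=z_1^{-1}z_2^{-1}z_1z_2$ maps the whole of $Z_1\times Z_2$ to $P$. The function $\psi_i\circ\kappa$ is invertible, and it equals $1$ when $z_1=1$ or $z_2=1$. By Rosenlicht's theorem it is identically $1$. Thus $\exp\chi_i(\log c(x,y))=1$ for each $i$, and the claim follows.
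\end{proof}

\subsection{The extension}
Define a formal loop $\tilde F$ by $\tilde F(C)=F(C)\times(\m\otimes\fa)$ and
\begin{equation}\label{eq:ext}
(x,\alpha)(y,\beta)=\bigl(xy,\ \alpha+\beta-\chi(\ell(x,y))\bigr).
\end{equation}
Since $\ell(x,1)=\ell(1,y)=1$, this product is unital and the points $(1,\alpha)$ are central. The Sabinin algebra $\tilde\s=\s\oplus\fa$ of $\tilde F$ is, therefore, a central extension of $\s$. Let us show that it is linear.

Take $V$ and $V_0$ as in Lemma~\ref{lem:h0} and consider the $(\g\oplus\fa)$-module $E=\Hom(V_0,V)$ of Lemma~\ref{lem:graph}. For $g\in\exp(\m\otimes\h)$ we have $g\iota=\iota e^{\chi(g)}$. For points $p=(x,\alpha)$, $q=(y,\beta)$ and $\varphi\in C\otimes E$ set
$$\theta(p)=L_x\,\iota\, e^{-\alpha},\qquad \lambda(p)\varphi=L_x\,\varphi\, e^{-\alpha},\qquad \rho(q)\varphi=R_y\,\varphi\, e^{-\beta-\chi(\tau(y))}.$$
Then
$$\theta(pq)=L_{xy}\,\ell(x,y)\,\iota\, e^{-\alpha-\beta}=L_xL_y\,\iota\, e^{-\alpha-\beta}=\lambda(p)\theta(q).$$
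By Proposition~\ref{prop:key}, $c(x,y)\iota=\iota$, so that
$$L_xL_y\,\iota=L_xR_y\,\iota\, e^{-\chi(\tau(y))}=R_yL_x\,\iota\, e^{-\chi(\tau(y))}.$$
This gives $\theta(pq)=\rho(q)\theta(p)$.

Being given by power series, $\theta$, $\lambda$ and $\rho$ come from linear maps on $U(\tilde\s)$, and
$$\theta(uv)=\lambda(u)\theta(v)=\rho(v)\theta(u)$$
for all $u,v\in U(\tilde\s)$. Hence the kernel of $\theta\colon U(\tilde\s)\to E$ is an ideal of finite codimension. For $(a,\alpha)\in\tilde\s$ we have $\theta(a,\alpha)=L_a\iota-\iota\alpha$. By Lemma~\ref{lem:graph}(1) this vanishes only if $L_a\in\h$ and $\alpha=\chi(L_a)$, that is, only if $a=0$ and $\alpha=0$. The proof of Theorem~\ref{thm:central} is complete. \qed

\medskip

We denote by $\tilde A\subseteq E$ the image of $\theta$. It is an algebra with unit $\iota$, generated by $\tilde\s$. The formulae for $\lambda$ and $\rho$ show that $\tilde A$ is a $(\g\oplus\fa)$-submodule of $E$, that the image of $\g\oplus\fa$ in $\gl(\tilde A)$ is $\g(\tilde\s)$, and that $\alpha\in\fa$ acts on $\tilde A$ as $L_\alpha=R_\alpha$.

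\subsection{Automorphic loops}
A loop is \emph{automorphic} if its inner mappings are automorphisms, and a formal loop $F$ is automorphic if all the loops $F(C)$ are. The Lie theory of the commutative ones was developed by Grishkov and P\'erez-Izquierdo \cite{GP}.

\begin{theorem}\label{thm:aut}
The Sabinin algebra of a finite-dimensional automorphic formal loop is linear.
\end{theorem}

\begin{proof}
The first step is a formal version of the reductive decomposition known for smooth left automorphic loops \cite[Proposition~5.20]{NS}. Let $\fd\subseteq\h$ consist of those elements that are derivations of $U$. They preserve $\s$, which generates $U$, so $\dim\fd<\infty$. The maps $\ell(x,y)$ and $\tau(x)$ are automorphisms of $C\otimes U$ and, hence, lie in $\exp(\m\otimes\fd)$. For $\delta\in\exp(\m\otimes\fd)$ we have
$$\delta L_y=L_{\delta(y)}\delta,\qquad L_xL_y=L_{xy}\,\ell(x,y),\qquad R_x=L_x\tau(x).$$
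Therefore, the operators $L_x\delta$ form a finite-dimensional formal group which contains all the translations. Its Lie algebra is $L_\s\oplus\fd$ and, as the characteristic is zero, its points are the exponentials of the elements of $\m\otimes(L_\s\oplus\fd)$. It follows that $\g=L_\s\oplus\fd$. Thus $\s$ is of finite type, $\h=\fd$ and $[\h,L_\s]\subseteq L_\s$.

For $a,b\in\s$ write
$$[L_a,L_b]=[L_a,R_b]+[L_a,L_b-R_b].$$
The second term lies in $L_\s$ since $L_b-R_b\in\h$. The first term is the coefficient of $\varepsilon\varepsilon'$ in $\log c(1+\varepsilon a,1+\varepsilon' b)$, so it lies in $\h_0$ by Proposition~\ref{prop:key}. Hence $\g'\subseteq L_\s\oplus\h_0$, and (\ref{eq:suff}) applies.
\end{proof}

\section{Integration of Sabinin algebras of finite type}

Let us say that $\s$ \emph{has a left Haar form} if $\ell(x,y)$ acts on $C\otimes\s$ with determinant $1$ for all points $x,y$. This means that the formal volume form obtained by left translations from its value at the unit is left invariant. Right Haar forms are defined in the same way by means of $r(x,y)$. The inner mappings of (\ref{eq:ext}) are trivial on $\fa$, so $\tilde\s$ has a left, or right, Haar form if and only if $\s$ does.

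When $\kk$ is $\R$ or $\CC$, an analytic loop is a $\kk$-analytic manifold with a loop structure whose product and divisions are analytic. The universal cover of its identity component is again an analytic loop. Simply connected spaces are assumed to be connected.

\begin{theorem}\label{thm:int}
Let $\s$ be a Sabinin algebra of finite type over $\R$ or $\CC$.
\begin{enumerate}
\item It is integrable if and only if there are no zero divisors in the orbit of the unit of $\tilde A$ under the connected Lie group with Lie algebra $\g(\tilde\s)$. The simply connected analytic loop that integrates $\s$ is then unique.
\item If $\s$ has a left and a right Haar form, it is integrable.
\item Over $\CC$, the converse of (2) holds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:haar}
Over any $\kk$, a Sabinin algebra of finite type with a left or a right Haar form is linear. In particular, integrable complex Sabinin algebras of finite type are linear.
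\end{theorem}

\subsection{The linear case}\label{sec:lincase}
In this subsection $\kk$ is $\R$ or $\CC$, and $\s\subseteq\SU(A)$ generates a finite-dimensional unital algebra $A$. By Lemma~\ref{lem:lin}, $\g\subseteq\gl(A)$. Let $G\subseteq\GL(A)$ be the connected Lie subgroup with Lie algebra $\g$, and let $X=G\cdot1$, with the manifold structure of a homogeneous space. We have $T_xX=\g x$ and $T_1X=\s$. The orbit $X$ spans $A$ and, by analytic continuation, so does each of its non-empty open subsets.

Since $F(C)=\exp(\m\otimes\g)\cdot1$, the map $U\to A$ identifies $F$ with the formal neighbourhood of $1$ in $X$. Hence the Taylor coefficients at $1$ of the functions $\log L_x$ and $\log R_x$ on $X$ lie in $\g$ and generate it. In particular, $L_x,R_x\in G$ for all $x$ in a connected neighbourhood $\Omega$ of $1$ in $X$.

These operators generate $G$. Indeed, they generate an arcwise connected subgroup, which is a real Lie subgroup by Yamabe's theorem \cite{Yam}. Its Lie algebra contains $\log L_x$ and $\log R_x$ for $x$ near $1$, and the real span of these values is the $\kk$-span of the Taylor coefficients. (For $\kk=\CC$ we use the fact that a holomorphic function with zero real part is constant.)

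We shall use twice the following observation. Consider a $1$-form on a connected manifold with values in formal vector fields, each coefficient being analytic. If its Taylor series at one point has coefficients in a finite-dimensional subspace, then it is an analytic form with values in this subspace. This is because such a subspace is cut out by linear conditions, each involving finitely many coefficients.

\begin{proposition}\label{prop:orbit}
The Sabinin algebra $\s$ is integrable if and only if $L_x$ and $R_x$ are invertible for all $x\in X$. In this case $X$ is an analytic loop, and its universal cover is the only simply connected analytic loop that integrates $\s$.
\end{proposition}

\begin{proof}
Assume that all the $L_x$ and $R_x$ are invertible. The form $L_x^{-1}dL_x$ on $X$ takes values in $\g$ near $1$ and, hence, everywhere. Therefore $x\mapsto L_x$ is an analytic map $X\to G$, and so is $x\mapsto R_x$. It follows that $X$ is closed under the product and both divisions, and that it is an analytic loop with formal loop $F$.

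Conversely, let $Q$ be a simply connected analytic loop with formal loop $F$. The left translations of $Q$ define a $1$-form $dL_x\,L_x^{-1}$ on $Q$ with values in the vector fields on $Q$. Replace these vector fields by their Taylor series at the unit. By the observation above we obtain an analytic form with values in $\g$. It satisfies the Maurer-Cartan equation, since its Taylor series at the unit does. Hence it is the logarithmic derivative of an analytic map $\lambda\colon Q\to G$ whose Taylor series is the formal map $x\mapsto L_x$. The right translations give $\rho\colon Q\to G$ in the same way. Set $\theta(x)=\lambda(x)1$. The identities
$$\lambda(x)=L_{\theta(x)},\qquad\rho(x)=R_{\theta(x)},\qquad\theta(xy)=\theta(x)\theta(y)$$
hold for the Taylor series, so they hold everywhere.

The set $\theta(Q)\subseteq X$ contains a neighbourhood of $1$, and each $L_{\theta(x)}$ and $R_{\theta(x)}$ maps it onto itself. These operators generate $G$, so $\theta(Q)=X$, and all the multiplications by elements of $X$ are invertible. Finally, $\theta$ is a surjective homomorphism of analytic loops and a local isomorphism, so its kernel $D$ is discrete. If $\sigma$ is a local section of $\theta$, the map $(z,\delta)\mapsto\sigma(z)\delta$ with $\delta\in D$ trivializes $\theta$. Thus $\theta$ is a covering.
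\end{proof}

Let $d=\dim\s$, fix a non-zero $w\in\Lambda^d\s$ and define a polynomial map $j\colon A\to\Lambda^dA$ by
$$j(x)=\Lambda^d(L_x)w.$$
For $x\in X$ and $a\in\s$ we have $L_xa=R_ax\in T_xX$, so $j(x)\in\Lambda^dT_xX$.

\begin{lemma}\label{lem:haar}
If $\s$ has a left Haar form, $L_x$ is invertible for all $x\in X$.
\end{lemma}

\begin{proof}
Since $L_xL_y=L_{xy}\,\ell(x,y)$, the hypothesis gives
\begin{equation}\label{eq:j}
j(xy)=\Lambda^d(L_x)\,j(y)
\end{equation}
for $x,y\in X$ near $1$. By analytic continuation (\ref{eq:j}) holds for all $x,y\in X$.

Let $X_0$ be the set of those $x\in X$ for which $L_x$ is invertible. Take $x\in X$ and $y\in\Omega$; note that $j(y)$ spans $\Lambda^dT_yX$. We claim that $x\in X_0$ if and only if $\Lambda^d(L_x)j(y)\neq0$. One implication is clear. For the other, the map $\Omega\to X$ given by $z\mapsto xz=R_zx$ is then a local diffeomorphism at $y$. So the image of $L_x$ contains an open subset of $X$, and must be all of $A$.

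Setting $y=1$ we see that $X_0=\{x\in X\mid j(x)\neq0\}$. Now the claim and (\ref{eq:j}) show that $R_yx\in X_0$ if and only if $x\in X_0$. The same is true for $L_yx$, since $j(yx)=\Lambda^d(L_y)j(x)$. Thus $X_0$ is invariant under $G$. It contains $1$, so it equals $X$.
\end{proof}

For the converse we need an analytic form of another well-known result of \cite{Ros}.

\begin{lemma}\label{lem:char}
Let $f$ be a matrix coefficient of a finite-dimensional holomorphic representation of a connected complex Lie group. If $f$ has no zeros and $f(1)=1$, then $f$ is a character.
\end{lemma}

\begin{proof}
For $g$ in the group and $\xi$ in its Lie algebra, $f(g\exp t\xi)$ is an entire function of $t$ of exponential type without zeros. Hence it equals $f(g)e^{\gamma t}$. The number $\gamma$ is an eigenvalue of $\xi$ in the representation and depends continuously on $g$, so it does not depend on $g$. Therefore $f(g\exp\xi)=f(g)f(\exp\xi)$.
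\end{proof}

\begin{lemma}\label{lem:converse}
If $\kk=\CC$ and $L_x$ is invertible for all $x\in X$, then $\s$ has a left Haar form.
\end{lemma}

\begin{proof}
Define a function $f$ on $G$ by $\Lambda^d(g^{-1})\,j(g\cdot1)=f(g)w$. It is a polynomial in the entries of $g$ and $g^{-1}$, it has no zeros, and $f(1)=1$. By Lemma~\ref{lem:char} it is a character. For $x\in\Omega$ we have $f(L_x)=1$, so $f(\ell(x,y))=1$ for $x,y$ near $1$. On the other hand, $f(g)=\det(g|_\s)^{-1}$ whenever $g$ fixes $1$.
\end{proof}

By symmetry, Lemmas~\ref{lem:haar} and~\ref{lem:converse} also hold for right Haar forms and right multiplications.

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
We apply Section~\ref{sec:lincase} to $\tilde\s\subseteq\SU(\tilde A)$, and write $G$ and $X$ for the corresponding group and orbit. It remains to show that $\s$ is integrable if and only if $\tilde\s$ is, and to prove the uniqueness.

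Assume that $\tilde\s$ is integrable. Then $X$ is a loop. Let $\hat X$ and $\hat G$ be the universal covers of $X$ and $G$; the group $\hat G$ acts on $\hat X$, and $x\mapsto L_x$ lifts to a map $\lambda\colon\hat X\to\hat G$ preserving the units. The central subalgebra $L_\fa$ of $\g(\tilde\s)$ generates a connected central subgroup $Z$ of $\hat G$, which is closed since $\hat G$ is simply connected. For $z\in Z$ we have
$$(zx)y=x(zy)=z(xy)\quad\text{and}\quad\lambda(zx)=z\lambda(x).$$
Indeed, these identities hold in $\tilde A$, where $z$ commutes with all the multiplications, and they lift by connectedness. The group $Z$ acts freely and properly on $\hat G$ and, by the last identity, also on $\hat X$. Hence $\hat X/Z$ is an analytic manifold. The product and the divisions descend to it, and its formal loop is $F$.

Conversely, let $Q$ be a simply connected analytic loop that integrates $\s$. Its inner mappings $\ell(x,y)$ define a form $\eta=d\ell\,\ell^{-1}$ on $Q\times Q$ with values in the formal vector fields at the unit. The Taylor coefficients of $\eta$ at $(1,1)$ lie in $\h$, so $\eta$ is an analytic form with values in $\h$. The Taylor series of $\chi\circ\eta$ is the differential of the series $\chi(\ell(x,y))$. Thus $\chi\circ\eta$ is closed, and this series is the Taylor series of an analytic function $Q\times Q\to\fa$. With this function, (\ref{eq:ext}) defines an analytic loop $Q\times\fa$ that integrates $\tilde\s$.

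By Proposition~\ref{prop:orbit} there is an isomorphism $Q\times\fa\to\hat X$ inducing the identity on $\tilde F$. It sends $(1,\alpha)$ to $\exp(L_\alpha)\cdot1$, as one sees from the Taylor series. Hence $Q\cong\hat X/Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:haar}]
The formal loop of $\s$ is defined over a countable subfield of $\kk$, and this subfield embeds into $\CC$. By Lemma~\ref{lem:field} we may assume that $\kk=\CC$. We treat the case of a left Haar form, the other being symmetric. Let $G$ and $X$ be as in the previous proof. By Lemma~\ref{lem:haar}, $L_x$ is invertible on $\tilde A$ for all $x\in X$.

Let $\mu$ be a weight of $\fa$ on $\tilde A$. The generalized weight space $\tilde A_\mu$ is a $(\g\oplus\fa)$-submodule and, hence, an ideal. By Lemma~\ref{lem:char}, the function
$$g\mapsto\det\bigl(L_{g\cdot\iota}|_{\tilde A_\mu}\bigr)$$
is a character of $G$. Its differential gives a Lie algebra homomorphism $\psi\colon\g\oplus\fa\to\CC$. It vanishes on the graph of $\chi$, which kills $\iota$, and $\psi(0,\alpha)=\mu(\alpha)\dim\tilde A_\mu$. For $f\in\h\cap\g'$ we have $\psi(f,0)=0$, so
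$$0=\psi(f,\chi(f))=\mu(\chi(f))\dim\tilde A_\mu.$$

The weights of the $\fa$-submodule of $\tilde A$ generated by $\iota$ are the negatives of the weights of $V_0$. By Lemma~\ref{lem:h0} they span the dual of $\fa$. Therefore $\chi(f)=0$, and (\ref{eq:suff}) applies. The last assertion follows from Theorem~\ref{thm:int}(3).
\end{proof}

\subsection{Nilpotent and Malcev algebras}
Let us check that these two classes satisfy the hypotheses of Theorems~\ref{thm:int}(2) and~\ref{thm:haar}.

If $\s$ is nilpotent, $\g$ is a nilpotent Lie algebra \cite{MPS}. It is finite-dimensional by Lemma~\ref{lem:basic}(4). Since $\h$ acts on $\g/\h$ by nilpotent operators, $\s$ has both Haar forms.

For a Malcev algebra, $\g$ is spanned by the $L_a$, $R_a$ and $[L_a,R_b]$ with $a,b\in\s$, see \cite{PS}. The Moufang identity $(xy)(zx)=x((yz)x)$ reads $L_{xy}R_x=L_xR_xL_y$, so
$$\ell(x,y)=R_xL_y^{-1}R_x^{-1}L_y=c(y,x^{-1})^{-1}.$$
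If $W$ is chosen to contain the adjoint module, $\h_0$ acts on $\g/\h$ with trace zero. Proposition~\ref{prop:key} now gives a left Haar form, and a right one exists by symmetry.

\section{Further comments}\label{sec:comments}

We end with examples that show the limits of the above statements.

\subsection{A Sabinin algebra of flag type}
Assume that $\kk$ is algebraically closed. Let $A$ be the unital algebra with the basis $e=1,a,b$ and
$$a^2=b^2=0,\qquad ab=-ba=e.$$
Number the basis by $0,1,2$. In terms of the matrix units,
$$L_a=E_{10}+E_{02},\quad R_a=E_{10}-E_{02},\quad L_b=E_{20}-E_{01},\quad R_b=E_{20}+E_{01}.$$
Together with $L_e=\Id$ these operators generate $\gl(A)$. By Lemma~\ref{lem:lin}, the Sabinin algebra $\ft=\SU(A)$ has $\g(\ft)=\gl(A)$, and $\h(\ft)$ is the annihilator of $e$. Applying Lemma~\ref{lem:basic}(3) to the stabilizer of the line $\kk e$, we see that $\fp=\ft/\kk e$ is of flag type, with $\g(\fp)\cong\fsl_3$. Thus the two-dimensional formal loop
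$$x\cdot y=\frac{x+y}{1+x_1y_2-x_2y_1}$$
is of finite type, but not linear. The device of factoring out the unit in order to produce a non-linear loop is not new; compare \cite[Section~6]{MP3}. We do not have a classification of the Sabinin algebras of flag type.

\subsection{A variety of finite type}
The condition on flag type cannot be omitted from Corollary~\ref{cor:var}. Indeed, let us show that every finite-dimensional $\s$ in the variety generated by $\fp$ is of finite type.

Put $M_u=L_u+R_u$. On $A$ we have $M_uM_v=0$ for $u,v\in\kk a+\kk b$, so in $\fp$
$$[M_u,[M_v,[M_w,f]]](1)=0$$
for all $u,v,w\in\fp$ and $f\in\g(\fp)$. For $f\in\PMlt\{Y\}$ and $u,v,w\in Y$ the left-hand side is a primitive element of $\kk\{Y\}$, that is, an element of the free Sabinin algebra. Hence these equalities are identities of $\fp$, and they hold in $\s$ for all $f\in\g(\s)$. By Lemma~\ref{lem:basic}(4), $\dim\g(\s)\leq d+d^2+d^3$, where $d=\dim\s$.

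\subsection{Linearity is an arithmetic condition}
For $\nu\in\kk$ consider the five-dimensional Sabinin algebra
$$\ft_\nu=(\ft\oplus\ft)/\kk(e,-\nu e).$$
It is linear if and only if $\nu$ is a positive rational number. To see this, note that by Lemma~\ref{lem:basic}(3) we have $\g'=\fsl_3\oplus\fsl_3$, and $\h\cap\g'$ consists of the pairs $(f_1,f_2)$ with $f_ie=\gamma_ie$ and $\nu\gamma_1+\gamma_2=0$. If $\nu=m/n$ with positive integers $m,n$, this is the annihilator of $e^{\otimes m}\otimes e^{\otimes n}\in A^{\otimes m}\otimes A^{\otimes n}$, and Theorem~\ref{thm:ado} applies.

Conversely, a vector killed by $\h\cap\g'$ is a sum of highest weight vectors with weights $m\gamma_1+n\gamma_2$, where $m,n$ are non-negative integers and $m=\nu n$. Unless $\nu$ is a positive rational number, $m=0$ for all of them, and the first copy of $\fsl_3$ kills the vector. The same argument shows that the least dimension of an algebra containing a linear $\s$ cannot be bounded in terms of $\dim\g$.

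\subsection{Real loops, and loops of infinite type}
Part (3) of Theorem~\ref{thm:int} fails over $\R$. Consider the products on $\R\oplus\R^3$ with the unit $(1,0)$. Those whose multiplication operators generate the Lie algebra $\gl_4$ form a Zariski open set. It is non-empty: for $u,v\in\R^3$ let $uv$ be the scalar $-\langle u,v\rangle+\omega(u,v)$, with $\omega\neq0$ skew-symmetric. The operators $L_u+R_u$ then generate the maximal subalgebra $\mathfrak{so}_4$ of $\fsl_4$, and some $L_u-R_u$ lies outside it.

This open set contains algebras $B$ arbitrarily close to the quaternions, and these are division algebras. The sphere $(B\setminus\{0\})/\R_{>0}$ is an analytic loop whose complexified tangent algebra is of flag type. So its tangent algebra is integrable and of finite type, but it is not linear and, by Theorem~\ref{thm:haar}, has no Haar form.

Finally, both (2) and (3) in Theorem~\ref{thm:int} fail without the assumption of finite type. The holomorphic loop $(x,s)(y,t)=(x+y,\ s+e^{x^2}t)$ has no left Haar form. The formal loop
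$$(x,s)(y,t)=\Bigl(x+y,\ s+t+y^2\sum_{n\geq1}n!\,x^n\Bigr)$$
has both Haar forms, but it does not come even from a local analytic loop. Indeed, $\partial_x$ and $\partial_s$ are the left translates of tangent vectors at the unit. In a local analytic loop these fields, and hence the coordinates $x$ and $s$, would be analytic, and the series would converge.

\end{document}
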